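\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}[4]{\langle #1;\,#2;\,#3;\,#4\rangle}

\title{On $E$-free T-perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph $E$, also known as $S_{1,2,2}$, is a claw with two edges subdivided once. After characterizing fork-free t-perfect graphs, Cao and Wang asked for the $E$-free ones. We show that an $E$-free graph is t-perfect if and only if it has no t-minor that is an odd wheel or belongs to an explicit list of graphs on at most thirteen vertices. We also prove that $E$-free t-perfect graphs are strongly t-perfect, and we extend this to h-perfect graphs. The class of $E$-free graphs contains all claw-free, fork-free, and $P_5$-free graphs.
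\end{abstract}

\section{Introduction}

Nonnegativity and clique constraints describe the independent set polytope of a perfect graph, and this description is totally dual integral~\cite{Chvatal,Lovasz}. Chv\'atal~\cite{Chvatal} proposed to study the graphs for which edge and odd-cycle constraints can take the place of clique constraints. These are the \emph{t-perfect} graphs. A graph is \emph{strongly t-perfect} if this second system is totally dual integral. Two basic questions remain open. What are the minimal obstructions to t-perfection? Is every t-perfect graph strongly t-perfect~\cite[Chapter~68]{Schrijver}?

Bruhn and Stein~\cite{BS10,BS12} answered both questions for claw-free graphs. In particular, a claw-free graph is t-perfect if and only if it has none of $K_4$, $W_5$, $C_7^2$, and $C_{10}^2$ as a t-minor (definitions are given in Section~\ref{sec:minimal}). Bruhn and Fuchs~\cite{BF} answered the first question for $P_5$-free graphs. Cao and Wang~\cite{CW} answered both for fork-free graphs, where the obstructions are $C_7^2$, $C_{10}^2$, and the odd wheels. They asked for a characterization of $E$-free t-perfect graphs. The graph $E$ is obtained from a claw by subdividing two of its edges once, and so it contains the claw, the fork, and the $P_5$. We answer both questions for this larger class.

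\begin{theorem}\label{thm:main}
The following statements are equivalent for an $E$-free graph $G$.
\begin{enumerate}[i)]
\item $G$ is t-perfect.
\item $G$ is strongly t-perfect.
\item No t-minor of $G$ is an odd wheel, a $(3,3)$-partitionable graph, or one of
\[
 C_7^2,\qquad \overline{C_8^2},\qquad \overline{C_{13}^3},\qquad \overline{C_{13}^4}.
\]
\end{enumerate}
\end{theorem}

The $(3,3)$-partitionable graphs have ten vertices and include $C_{10}^2$ and its complement; they are listed in~\cite{CWcomp}. All the graphs in iii) are known to be t-imperfect~\cite{BF,CWcomp}.

To show that iii) implies i), we examine a fractional vertex of Chv\'atal's polytope for a minimal counterexample. We adapt Lehman's argument for minimally nonideal matrices~\cite{Lehman,Seymour}, a counterpart of Padberg's theorem on minimally imperfect graphs~\cite{Padberg}. Lehman's theory was earlier applied to independent sets by Shepherd~\cite{Shepherd}. The additional difficulty here is that edge constraints may be tight. The outcome is an odd wheel, a triangle-free graph, or a partitionable t-minor. The last case needs care because a t-minor of an $E$-free graph may contain an $E$.

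The proof that i) implies ii) is independent of the list, and it allows cliques of any size. A graph is \emph{h-perfect} if its independent set polytope is described by nonnegativity, clique, and odd-cycle constraints.

\begin{theorem}\label{thm:tdi}
For every $E$-free h-perfect graph, the system of nonnegativity, clique, and odd-cycle constraints is totally dual integral.
\end{theorem}

We do not settle either question for general graphs. The other case raised in~\cite{CW}, that of $P_6$-free graphs, is also left open.

\section{Graphs whose proper induced subgraphs are t-perfect}\label{sec:minimal}

Graphs are finite and simple, and a graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A vertex is \emph{complete} to a set if it is adjacent to all its members. A \emph{hole} is an induced cycle of length at least four; indices on a hole are taken modulo its length. The wheel $W_n$ consists of an induced $n$-cycle and a vertex complete to it, and it is \emph{odd} if $n$ is odd; thus $K_4$ is an odd wheel. The graph $C_n^k$ joins all pairs at distance at most $k$ on an $n$-cycle, and a bar denotes the complement. A graph is \emph{$(\alpha,3)$-partitionable} if deleting any vertex leaves a graph that can be partitioned into $\alpha$ triangles and also into three independent sets of size $\alpha$.

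We say that $\E{z}{b}{aa'}{cc'}$ \emph{forms an $E$} if these six vertices are distinct and the edges among them are precisely $zb,za,aa',zc,cc'$. We call $z$ its \emph{center} and $b$ its \emph{short leaf}. Note that
\begin{equation}\label{eq:single}
\text{in an $E$-free graph, no vertex has exactly one neighbor on a hole of length at least six.}
\end{equation}

We identify a vertex set with its characteristic vector. The \emph{independent set polytope} is the convex hull of the independent sets. Let $P(G)$ be defined by
\[
0\le y_v\le 1,\qquad y_u+y_v\le 1,\qquad y(V(C))\le (|C|-1)/2
\]
for all vertices $v$, edges $uv$, and odd cycles $C$. The graph $G$ is t-perfect if these two polytopes coincide. A \emph{t-contraction} at a vertex $v$ with independent neighborhood contracts $N[v]$ to a single vertex, and a \emph{t-minor} is obtained by vertex deletions and t-contractions. Every t-minor of a t-perfect graph is t-perfect~\cite{GS}.

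The \emph{slack} of an edge $uv$ at $y$ is $1-y_u-y_v$, and the slack of a walk is the sum over its edges. The odd-cycle constraints say that every odd cycle has slack at least one. On $P(G)$ the same holds for every odd closed walk. An independent set \emph{exposes} an edge if it contains neither end. It \emph{fills} an odd cycle $C$ if it contains $(|C|-1)/2$ vertices of $C$. Equivalently, it exposes exactly one edge of $C$, and this edge determines its intersection with $C$.

In this section, $G$ is a t-imperfect graph whose proper induced subgraphs are all t-perfect. It is connected. Let $x$ be a nonintegral vertex of $P(G)$. Then $x$ is not a convex combination of independent sets, but its restriction to any proper induced subgraph is. Hence $x_v>0$ for all $v$, and consequently $x_v<1$ for all $v$.

An edge is \emph{tight} if its slack at $x$ is zero. A \emph{block} is the vertex set of a component of the spanning subgraph formed by the tight edges. Since every edge has slack less than one, each block induces a bipartite graph in which all edges are tight. We name its two sides \emph{first} and \emph{second}; the second side of a singleton is empty. The vector $x$ is constant on each side, and the values on opposite sides sum to one.

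All edges between two given blocks join the same two sides. Indeed, if two such edges use different sides in both blocks, then their slacks sum to zero. If they use different sides in just one block, then they lie on an odd cycle of slack $1-2x_v<1$, where $v$ is one of their ends in the other block.

Let $H$ be the simple graph obtained by contracting the blocks, and let $n=|V(H)|$. Let $\Lambda$ be the affine space on which all tight edges have slack zero. It has coordinates $y_B$, the value on the first side of block $B$. Each edge of $H$ has a well-defined slack on $\Lambda$, which is positive at $x$. A closed walk of $H$ \emph{lifts} to a closed walk of $G$ of the same slack by inserting paths inside blocks. The lift is odd precisely when it uses an odd number of edges that join two first sides or two second sides, and we then call the walk of $H$ \emph{odd}. A \emph{tight cycle} is an odd cycle of $H$ with slack one at $x$. Since slacks in $H$ are positive, every odd closed walk of $H$ with slack one is a tight cycle.

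A cycle of $H$ \emph{turns} at a block if its two edges there use the same side, and it \emph{crosses} the block otherwise. An odd cycle $C$ has an odd number $t$ of turns, and on $\Lambda$ its constraint reads
\[
\sigma_C(y):=\frac{t-1}{2}-\sum(\text{values of $y$ on the sides at which $C$ turns})\ \ge 0.
\]
Since $x$ is positive, a tight cycle has at least three turns. For a block $B$, let $\Delta_B$ be the smallest face of $P(G-B)$ containing the restriction of $x$. Its vertices are independent sets.

\begin{proposition}\label{prop:count}
There are exactly $n$ tight cycles. They are induced in $H$, none is spanning, and the linear parts of their functions $\sigma_C$ are linearly independent. Every block is missed by some tight cycle, and a block missed by a tight cycle $C$ lies on exactly $|C|$ tight cycles.
\end{proposition}
\begin{proof}
Let $C$ be a tight cycle. For an edge $e$ of $C$, filling a lift of $C$ so that $e$ is exposed selects one side of every block of $C$. Let $X_e$ be the union of these sides. The slacks on an odd cycle determine the values on it. Thus, on the blocks of $C$, the vector $x$ is the convex combination of the sets $X_e$ whose coefficients are the slacks of the edges $e$.

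A chord $f$ of $C$ forms an odd cycle $Z$ with one of its two arcs. The slack of $Z$ at $X_e$ is an odd integer not exceeding two, while its average is at least one. Hence it equals one for every $e$. It follows that $Z$ is tight and that $f$ has nonnegative slack at every $X_e$. If $C$ were spanning, then all the sets $X_e$ would be independent, which is impossible.

Call $n$ tight cycles with independent linear parts a \emph{basis}. A basis exists because $x$ is a vertex. Fix one, and let $d_B$ be the number of its members through $B$. Then
\[
\dim\Delta_B\le (n-1)-(n-d_B)=d_B-1.
\]
If a tight cycle $C$ misses $B$, then every vertex of $\Delta_B$ exposes exactly one edge of $C$, and every edge of $C$ occurs in this way. Thus $\dim\Delta_B\ge |C|-1$, and $d_B\ge |C|$. Summing over the pairs in which a member $C$ of the basis misses a block $B$ gives the de Bruijn--Erd\H{o}s count
\[
n=\sum\frac1{n-|C|}\le\sum\frac1{n-d_B}\le n.
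\]
Hence $d_B=|C|$ for all these pairs, and every block is missed by a member of the basis.

If two bases differ in a single cycle, then the exchanged cycles have the same vertex set. Indeed, a block missed by one of the $n-1$ common cycles has the same number $d_B$ for both bases, and any other block is missed by both exchanged cycles. Every tight cycle can be exchanged into a given basis, so it has the vertex set of a member of that basis. In particular, two tight cycles that miss a common block have the same length. This rules out the cycle $Z$ above. Therefore tight cycles are induced, hence determined by their vertex sets, and the basis contains them all.
\end{proof}

From now on, we choose the nonintegral vertex $x$ with as many tight edges as possible. Denote the tight cycles by $C_1,\dots,C_n$, and write $\sigma_i=\sigma_{C_i}$.

\begin{proposition}\label{prop:mate}
For each $i$, there is an independent set $S_i\in\Lambda$ with $\sigma_i(S_i)>0$ and $\sigma_j(S_i)=0$ for all $j\ne i$.
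\end{proposition}
\begin{proof}
Near $x$, the face $P(G)\cap\Lambda$ is defined by $\sigma_1,\dots,\sigma_n\ge0$. Let $S_i$ be the other end of its edge on which all $\sigma_j$ with $j\ne i$ vanish. If $S_i$ is not integral, then it has the same tight edges as $x$, and hence the same graph $H$. By Proposition~\ref{prop:count}, its tight cycles are the $C_j$ with $j\ne i$ and one further cycle $C'$. The exchange argument above gives $V(C')=V(C_i)$. Since $C_i$ is induced, $C'=C_i$, contradicting $\sigma_i(S_i)>0$.
\end{proof}

We say that $H$ is \emph{one-sided} if only one side of each block has neighbors outside that block. In this case, t-contractions at the vertices of the other sides turn $G$ into $H$.

\begin{proposition}\label{prop:regular}
Either $G$ has an odd wheel as a t-minor, or there is an $\ell\le n-2$ such that every tight cycle has length $\ell$ and every block lies on $\ell$ tight cycles.
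\end{proposition}
\begin{proof}
Suppose first that a tight cycle $C$ misses only one block $B$. Each of the other $n-1$ tight cycles is induced, so it consists of $B$ and an arc of $C$ between consecutive neighbors of $B$. Hence $B$ is complete to $C$, and all $n-1$ resulting triangles are tight. They turn at all their blocks. Thus $H$ is one-sided, $C$ turns everywhere, and $H$ is an odd wheel. In the rest, every tight cycle misses at least two blocks.

We claim that distinct tight cycles $C$ and $D$ sharing at least two blocks intersect in a path. Take a subpath $Q$ of $D$ whose ends lie on $C$ and whose nonempty interior avoids $C$. Exchange $Q$ with the arc of $C$ that has the same ends and the same parity. We obtain two odd closed walks $C'\supseteq Q$ and $D'$ of total slack two. Both are therefore tight cycles, and $\sigma_{C'}+\sigma_{D'}=\sigma_C+\sigma_D$. Linear independence forces $C'=D$, which proves the claim.

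Consider the bipartite graph joining each tight cycle to the blocks it misses. Each component is regular by Proposition~\ref{prop:count}, so we are done if it is connected. Otherwise, take a component of degree $m\ge2$, with block set $U$, and a tight cycle $D$ outside it. Then $U\subseteq V(D)$. The $|U|$ cycles of the component miss distinct sets of $m$ consecutive vertices of $D$, and the union $U$ of these sets is connected in $D$. A path on $|U|$ vertices has only $|U|-m+1$ such sets. Hence $U=V(D)$. But then $D$ is the only cycle outside the component, and it misses only one block, a contradiction.
\end{proof}

Assume the second outcome, and let $C_1,\dots,C_\ell$ be the tight cycles through a block $B$. The face $\Delta_B$ has dimension $\ell-1$, and the slacks on a tight cycle missing $B$ map it onto a simplex with $\ell$ vertices. Thus $\Delta_B$ is a simplex. The restriction of $x$ is a unique convex combination of its vertices, with positive coefficients. The sets $S_1\setminus B,\dots,S_\ell\setminus B$ are vertices of $\Delta_B$.

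Let $\epsilon_i$ be $1$, $-1$, or $0$ according as $C_i$ turns at the first side of $B$, turns at the second side, or crosses $B$. Evaluating the linear parts of $\sigma_1,\dots,\sigma_n$ shows that the unit vector of the coordinate $y_B$ equals
\[
\sum_{i=1}^{\ell}\frac{\epsilon_i}{\sigma_i(S_i)}\,(x-S_i).
\]
The vectors $x-S_i$ are linearly independent, so up to scaling this gives the only linear relation among their restrictions to $G-B$. There are two possibilities.
\begin{itemize}
\item The sets $S_i\setminus B$ are distinct. Then the coefficients of the relation are nonzero and have the same sign, so all of $C_1,\dots,C_\ell$ turn at the same side of $B$.
\item Exactly two of them coincide, say for $i=1,2$. Then $C_1$ and $C_2$ turn at opposite sides of $B$, and $C_3,\dots,C_\ell$ cross it. We call such a block \emph{exceptional}.
\end{itemize}

\begin{proposition}\label{prop:exceptional}
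If $G$ is $E$-free, then no block is exceptional.
\end{proposition}
\begin{proof}
Suppose that $B$ is exceptional, with $C_1$ turning at its first side. Since $C_3$ crosses $B$ and has at least three turns, $\ell\ge4$. The sets $S_1$ and $S_2$ differ only in $y_B$, which is zero for $S_1$ and one for $S_2$.

The functions $\tau_2=\sigma_1+\sigma_2$ and $\tau_j=\sigma_j$ $(3\le j\le\ell)$ do not depend on $y_B$. The vertices of $\Delta_B$ are $S_2\setminus B,\dots,S_\ell\setminus B$ and one further set $R$. The function $\tau_j$ is positive at $S_j$ and vanishes at $x$ and at the other sets among $S_2,\dots,S_\ell$. Hence $\tau_j(R)<0$. Consequently,
\begin{equation}\label{eq:R}
\text{on any lift of $C_j$, $j\ge3$, both vertices next to the part in $B$ belong to $R$.}
\end{equation}
Otherwise, adding a suitable side of $B$ to $R$ would give every edge of the lift nonnegative slack, and so $\tau_j(R)\ge 0$.

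In particular, $B$ contains an odd path whose ends both have neighbors in $R$. Every such path spans $B$. Otherwise, delete a vertex of $B$ outside it and write the restriction of $x$ as a convex combination of independent sets. One of these sets contains $R$. It meets every edge of the path but neither end, which is impossible. Thus $B$ induces a path on an even number of vertices, and every lift of $C_j$, $j\ge3$, contains all of $B$.

A shortest lift of a tight cycle is induced, because the cycle is induced in $H$. Such a lift of $C_1$ meets $B$ in a proper subpath with both ends on the first side. A vertex of $B$ next to this subpath is on the second side, and so it has exactly one neighbor on the lift. By~\eqref{eq:single}, the lift has length five. Since $\ell\ge4$, it has the form $upp'q'q$, where $u$ is its only vertex in $B$. The same applies to $C_2$.

The numbers $\sigma_1(R,y_B=0)$ and $\sigma_2(R,y_B=1)$ are nonnegative, since they compare $R$ with the constraints of these two five-holes. Their sum is $\tau_2(R)+1\le0$. Hence $\tau_2(R)=-1$, and $R$ fills $upp'q'q$. So do $S_2,\dots,S_\ell$. Combine these $\ell$ sets with the coefficients from $\Delta_B$. The result agrees with $x$ on $p,p',q',q$, and then also on $u$, because both vectors sum to two on the hole. Therefore these sets expose the $\ell$ nontight edges of the hole, one each, and the coefficients are the slacks of those edges.

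A set filling this hole contains $u$ exactly when it exposes $pp'$ or $qq'$. Thus at most two of $S_2,\dots,S_\ell$ have $y_B=1$. Symmetrically, at most two of $S_1,S_3,\dots,S_\ell$ have $y_B=0$. It follows that $\ell=4$ and that both bounds are attained. The tight edge of the hole is therefore $p'q'$.

Now every tight cycle has three turns and crosses one block, which is exceptional. Each exceptional block is crossed twice, so there are $n/2$ of them, and they account for $n$ turns. We have just seen that a cycle turning at an exceptional block crosses the opposite block. Hence every tight cycle turns at exactly one exceptional block, and the description of $C_1$ applies to all of them. In particular, every exceptional block is a single edge.

Write $B=\{u,v\}$. For $j=3,4$, a shortest lift of $C_j$ has the form $uvbca$, with $c$ in an exceptional block, and $\tau_j=1-y_a-y_b-y_c$. Thus $\tau_j(R)=-1$ and $\tau_j(S_j)=1$, as is also true for $j=2$. All four coefficients in $\Delta_B$ are therefore $1/4$. This gives $x_u=x_v=1/2$ and $x_p=x_q=1/4$. The same reasoning at the other exceptional blocks gives $x_c=x_{q'}=1/2$ and $x_a=x_b=1/4$.

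By symmetry, $R$ exposes $uq$, so $q\notin R$ and $q'\in R$. By~\eqref{eq:R}, $a\in R$, and hence $c\notin R$. Since $\E{u}{v}{qq'}{ac}$ does not form an $E$, one of $aq$, $cq$, and $cq'$ is an edge. The edge $aq$ would give a triangle of slack one, contradicting $\ell=4$. The edge $cq$ would give a five-cycle $uvbcq$ of slack one, contradicting~\eqref{eq:R}. Thus $cq'$ is an edge. It is tight, so $c=p'$. But then both $C_3$ and $C_4$ turn at the same side of the exceptional block $\{p',q'\}$, a contradiction.
\end{proof}

A graph is \emph{near-bipartite} if deleting the neighborhood of any vertex leaves a bipartite graph. An \emph{even M\"obius ladder} is a cycle of length $4j$ together with the edges between opposite vertices; for $j=2$ it is $\overline{C_8^2}$.

\begin{theorem}[\cite{Shepherd,HTW}; see {\cite[Proposition~3]{BF}}]\label{thm:nb}
A near-bipartite graph is t-perfect if and only if it has no induced odd wheel, even M\"obius ladder, $\overline{C_7}$, $\overline{C_{10}^2}$, $\overline{C_{13}^3}$, $\overline{C_{13}^4}$, or $\overline{C_{19}^7}$.
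\end{theorem}

\begin{lemma}\label{lem:reduction}
If $G$ is $E$-free, then one of the following holds:
\begin{enumerate}[i)]
\item $G$ has an odd wheel, $\overline{C_8^2}$, or $\overline{C_{13}^4}$ as a t-minor; or
\item $H$ is one-sided, $n\ge5$, the tight cycles are precisely the triangles of $H$, and every vertex of $H$ lies in three of them.
\end{enumerate}
\end{lemma}
\begin{proof}
By Propositions~\ref{prop:regular} and~\ref{prop:exceptional}, we may assume that all tight cycles have length $\ell$ and turn at the first sides of all their blocks. Then $\ell=2k+1$. The point with $y_B=k/\ell$ for all $B$ satisfies all equations $\sigma_i=0$, so it is $x$. An edge with an end on a second side cannot have positive slack. Hence $H$ is one-sided, and $\ell=3$ gives ii).

If $\ell\ge5$, then all entries of $x$ are at least $2/5$, so $G$ is triangle-free. We show that $G$ is near-bipartite; see~\cite{BMM} for the structure of triangle-free $E$-free graphs. Otherwise, by connectivity, there are an odd hole $c_0c_1\cdots$ and an edge $ut$ outside it such that $u$ has a neighbor on the hole and $t$ has none. If $u$ is adjacent to $c_i$, then it is adjacent to $c_{i+2}$, as otherwise $\E{c_i}{c_{i-1}}{ut}{c_{i+1}c_{i+2}}$ forms an $E$. Going around the hole produces a triangle.

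Theorem~\ref{thm:nb} now applies, and only its triangle-free graphs are relevant. In the M\"obius ladder on $\mathbb Z_{4j}$ with $j\ge3$, the vertex $2j+2$ has exactly one neighbor on the hole $0,1,\dots,2j$. In $\overline{C_{19}^7}$, the vertex $15$ has exactly one neighbor on the hole $0,8,16,5,13,2,10$. These graphs are excluded by~\eqref{eq:single}, and i) follows.
\end{proof}

\section{Partitionable t-minors}\label{sec:partitionable}

In this section, $G$ is $E$-free and $H$ satisfies Lemma~\ref{lem:reduction}(ii). We no longer need the fractional vertex, and we reuse the letters $x,y,z$ for vertices of $H$.

The $n$ triangles of $H$ are linearly independent. By Proposition~\ref{prop:mate}, each has a \emph{mate}: an independent set of $H$ that misses it and meets every other triangle. Counting incidences shows that every mate has size $\alpha:=(n-1)/3\ge2$. Let $A$ and $M$ be the matrices whose rows are the triangles and their mates, and let $J$ be the all-one matrix. Then $AM^{\mathsf T}=J-I$. Since $A$ is nonsingular and commutes with $J$, also $M^{\mathsf T}A=J-I$, as in~\cite{Padberg}. Thus, for every vertex $v$, the mates of the three triangles through $v$ partition $H-v$, and so do the triangles whose mates contain $v$. Hence $H$ is $(\alpha,3)$-partitionable. It is $K_4$-free, and it is t-imperfect because $n/3$ exceeds its independence number $\alpha$.

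The nonsingularity of $A$ has two further consequences. An edge lies in at most two triangles; we call it \emph{double} if it lies in two. Also,
\begin{equation}\label{eq:tips}
\text{the common neighborhood of two vertices contains at most one edge.}
\end{equation}

We first restrict the copies of $E$ that the contraction can create.

\begin{proposition}\label{prop:lift}
If $\E{z}{b}{aa'}{cc'}$ forms an $E$ in $H$, then $b$ has exactly one neighbor outside $N[z]$, and this neighbor is complete to $\{a,a',c,c'\}$.
\end{proposition}
\begin{proof}
Some triangle through $b$ avoids $z$, and it has a vertex outside $N[z]$ because $H$ is $K_4$-free. By~\eqref{eq:tips}, it suffices to show that every $d\in N(b)\setminus N[z]$ is complete to $\{a,a',c,c'\}$.

We work in $G$, where these vertices are blocks. Let $a_1$ and $a_2$ be the second and third vertices of a shortest path from block $z$ to block $a'$ through block $a$. Then $a_1$ has a neighbor in $z$, and $a_2$ has none. Define $c_1,c_2$ from $z,c,c'$ and $b_1,b_2$ from $z,b,d$ in the same way.

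Let $Z$ be a minimal connected induced subgraph of block $z$ containing a neighbor of each of $a_1,b_1,c_1$. Every non-cut vertex of $Z$ is the only neighbor in $Z$ of one of these three. A connected graph with a cycle of length at least four has at least four non-cut vertices, so $Z$ is a tree. If each of $a_1,b_1,c_1$ has only one neighbor in $Z$, then we have an induced subdivided claw containing an $E$. Hence $Z$ is a path whose ends are the only neighbors of two of them, and the third has at least two neighbors on $Z$, all on the same side.

If the third is $a_1$, then its neighbor closest to $c_1$ is the center of an $E$: take $a_1a_2$, the next two vertices toward $c_2$, and the next vertex in the other direction. Likewise it is not $c_1$. So it is $b_1$. Let $u$ and $u'$ be the first and last neighbors of $b_1$ on the induced path $a_2a_1Zc_1c_2$. Let $g_2,g_1,u,v$ be consecutive on this path, and let $u',h_1,h_2$ be consecutive on it.

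Since $\E{u}{v}{g_1g_2}{b_1u'}$ does not form an $E$, the vertex $v$ is adjacent to $u'$. Since $\E{u}{v}{g_1g_2}{b_1b_2}$ does not form an $E$, the vertex $b_2$ is adjacent to $g_1$ or $g_2$. Symmetrically, it has a neighbor $h\in\{h_1,h_2\}$. It is adjacent to $g_2$, as otherwise $\E{g_1}{g_2}{uv}{b_2h}$ forms an $E$; symmetrically, it is adjacent to $h_2$. It is then adjacent to $g_1$, as otherwise $\E{b_2}{h_2}{g_2g_1}{b_1u'}$ forms an $E$; symmetrically, it is adjacent to $h_1$.

It follows that $b_2$ lies in block $d$, and that $g_i=a_i$ and $h_i=c_i$ for $i=1,2$. The adjacent vertices $a_1$ and $a_2$ both have a neighbor outside their blocks. Since $H$ is one-sided, they lie in different blocks, namely $a$ and $a'$. The same holds for $c_1$ and $c_2$.
\end{proof}

A \emph{witness} for a copy of $E$ is a vertex of $N(b)\setminus N[z]$ that is not complete to $\{a,a',c,c'\}$. By Proposition~\ref{prop:lift}, no copy of $E$ in $H$ has a witness.

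Fix a triangle $T=xyz$ with mate $S$. We call the components of $H-S-T$ the \emph{pieces} of $T$. Every other triangle has exactly one vertex in $S$, its \emph{apex}. It is an \emph{inner triangle} of a piece if its other two vertices lie in that piece. It is an \emph{attachment} of the piece at $t\in T$ if they are $t$ and a vertex of the piece.

\begin{proposition}\label{prop:pieces}
The pieces correspond bijectively to the edges of $T$ that are not double. The piece $P$ corresponding to $xy$ is bipartite, with sides $P_x$ and $P_y$ of the same size $m$. The neighbors in $P$ of $x$ lie in $P_x$, those of $y$ lie in $P_y$, and $z$ has none. This piece has one attachment at $x$, one at $y$, and $3m-1$ inner triangles.
\end{proposition}
\begin{proof}
For each $t\in T$, the graph $H-S-t$ is the union of two mates, hence bipartite. So a piece $P$ is bipartite, the neighbors of a vertex of $T$ lie on one side of it, and different vertices of $T$ use different sides. Thus at most two vertices of $T$, say $x$ and $y$, have neighbors in $P$.

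Let $P$ have $i$ inner triangles, and $j_x$ and $j_y$ attachments at $x$ and $y$. Then $3|P_x|=i+j_x$ and $3|P_y|=i+j_y$. Since $j_x,j_y\le2$, we get $j_x=j_y$ and $|P_x|=|P_y|$. Moreover, $j_x\ne0$, as otherwise the vector $P_x-P_y$ lies in the kernel of $A$.

Let $n_{xy}$ be the sum of $j_x$ over the pieces attached to $x$ and $y$, plus one if $xy$ is double. Define $n_{xz}$ and $n_{yz}$ likewise. Each vertex of $T$ lies in two other triangles, so any two of these three numbers sum to two. Hence all three equal one.
\end{proof}

The values of $m$ over all pieces of $T$ sum to $\alpha-1$.

\begin{proposition}\label{prop:onepiece}
If $\alpha\ne3$, then every triangle has exactly one piece.
\end{proposition}
\begin{proof}
This is clear for $\alpha=2$. Let $\alpha\ge4$, and suppose that $T$ has pieces $P$ and $Q$ corresponding to $xy$ and $xz$. Let $R$ be the piece corresponding to $yz$, if there is one.

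We first show that $P$ is complete bipartite and that $y$ is complete to $P_y$. Let $Y=N(y)\cap P$. Choose neighbors $p_0\in P$ and $q\in Q$ of $x$, a neighbor $q'\in Q$ of $q$, and a neighbor $q''\in Q$ of $z$.
\begin{itemize}
\item If $p_0$ has a neighbor $p'\in P_y\setminus Y$, then $\E{x}{y}{p_0p'}{qq'}$ forms an $E$ with a witness in $Y$.
\item If $p\in P_x$ is adjacent to $p'\in Y$ but not to $p''\in Y$, then $\E{y}{p''}{p'p}{zq''}$ forms an $E$ with a witness in $P_x$.
\end{itemize}
Thus $N(p_0)\cap P=Y$. If $Y\ne P_y$, then some $p\in P_x$ has neighbors $p'\in Y$ and $p''\in P_y\setminus Y$, and $\E{p'}{p_0}{yz}{pp''}$ forms an $E$ with witness $x$. So $Y=P_y$, and the second item proves the claim. By symmetry, $Q$ is complete bipartite and $z$ is complete to $Q_z$. If $R$ exists, then every piece is complete bipartite, and both ends of its edge are complete to their sides.

We may assume that $P$ is a largest piece. Let $m=|P_x|$. The apex of an inner triangle of $P$ has at most three neighbors in $P$ and lies in at most two inner triangles of $P$. This is because a vertex lies in three triangles and an edge in at most two. If such an apex is adjacent to $y$, then each of its inner triangles in $P$ shares the edge opposite to $y$ with the attachment of $P$ at $y$. Hence at most one inner triangle of $P$ has its apex adjacent to $y$.

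Below, $spp'$ denotes an inner triangle of $P$, with $p\in P_x$ and $p'\in P_y$. We use $\bar p\in P_x$ and $\bar p'\in P_y$ for non-neighbors of $s$, when they exist.

\emph{Case 1: $R$ does not exist.} Then $m\ge2$. Suppose that $s$ is adjacent to neither $y$ nor $z$. If both $\bar p$ and $\bar p'$ exist, then $\E{\bar p'}{\bar p}{yz}{ps}$ forms an $E$ with witness $p'$. So $s$ is complete to one side of $P$, and $m=2$. If that side is $P_y$, then $sp$ already lies in two triangles, and the third triangle through $s$ contains a vertex $q\in Q_x$. But then $\E{p'}{\bar p}{yz}{sq}$ forms an $E$ with a witness in $P_y$. Hence $s$ is complete to $P_x$, and by~\eqref{eq:tips} there is at most one such apex.

Suppose next that $s$ is adjacent to $z$ but not to $y$. It is not adjacent to $x$, because $xz$ is not double. One of its triangles is not an inner triangle of $P$, and so contains a vertex $q'\in Q_z$. Then $sq'z$ is the attachment of $Q$ at $z$. Again there is at most one such apex.

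Consequently $3m-1\le1+2+2$. So $m=2$, and there are apexes $s_1,s_2,s_3$ of all three kinds: $s_1$ is adjacent to $y$, $s_2$ to neither $y$ nor $z$, and $s_3$ to $z$ but not $y$. Each of $s_2,s_3$ lies in two inner triangles of $P$. Thus $q'$ is the only neighbor of $s_3$ in $Q$. If there is a vertex $q''\in Q_z\setminus\{q'\}$, take $q\in Q_x$ and $p\in P_x\cap N(s_3)$. Then $\E{z}{y}{s_3p}{q''q}$ forms an $E$ with a witness in $P_y$. Hence $|Q|=2$ and $\alpha=4$.

Let $s_4$ be the fourth vertex of $S$. Its triangles are among the two attachments at $x$, one inner triangle of $Q$, and the second triangle on $yz$. It is not adjacent to both $x$ and $y$, so it is the apex of both attachments at $x$. It follows that $s_4$ has no neighbor in $P_y$ and that $s_2$ is not adjacent to $x$. With $p'$ and $\bar p'$ chosen for $s_2$, the vertices $\E{y}{\bar p'}{p's_2}{xs_4}$ form an $E$. Its short leaf has two neighbors in $P_x$, contradicting Proposition~\ref{prop:lift}.

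\emph{Case 2: $R$ exists and $m\ge2$.} Now $x$ and $y$ play symmetric roles, so at least three inner triangles of $P$ have an apex adjacent to neither of them. Let $s$ be such an apex. We show that it is complete to $Q\cup R$. By symmetry, assume that $\bar p$ exists.

The vertex $s$ has a neighbor $q^*\in Q$. Otherwise, for $q\in Q_x$ and $q'\in Q_z$, the vertices $\E{x}{\bar p}{ps}{qq'}$ form an $E$ with witness $p'$. It is adjacent to every $r\in R_y$, as otherwise $\E{p'}{\bar p}{yr}{sq^*}$ forms an $E$ with witness $x$. If $s$ is not complete to $Q$, then $Q$ has an edge $q_1q_2$ with only $q_1$ adjacent to $s$, and $\E{s}{r}{p'\bar p}{q_1q_2}$ forms an $E$ with witness $y$. So $s$ is complete to $Q$. If it is not complete to $R$, then a similar edge $r_1r_2$ of $R$ and a vertex $q\in Q_x$ give $\E{s}{q}{p'\bar p}{r_1r_2}$, with witness $x$.

Thus each such apex lies in exactly one inner triangle of each piece, and $|Q|=2$. There are at least three such apexes, but $Q$ has only two inner triangles, a contradiction.

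\emph{Case 3: $R$ exists and $m=1$.} Then $\alpha=4$, and the pieces are edges $pp'$, $qq'$, and $rr'$. We name them so that $x$ is adjacent to $p,q$, the vertex $y$ to $p',r$, and $z$ to $q',r'$. A vertex of $S$ has at most one neighbor in $T$, and hence lies in an inner triangle. The six inner triangles are therefore distributed over $S$ as $2,2,1,1$ or as $3,1,1,1$. A vertex with just one is the apex of both attachments at a vertex of $T$.

In the first distribution, we may assume that the two vertices with two inner triangles are the apexes of the attachments $syp'$ and $s'yr$. Then $s$ is not adjacent to $r$, and $s'$ is not adjacent to $p'$. So both are complete to $Q$, and $\E{q}{x}{sp'}{s'r}$ forms an $E$ with witness $z$.

In the second, let $s_0$ be complete to all three pieces, and let $s_t$ be the apex of both attachments at $t\in T$. The vertex $s_x$ is complete to exactly one piece. If it had a neighbor in $R$, then it would be the center of an $E$ consisting of the other two pieces and a non-neighbor of $x$ in this one, with witness $y$ or $z$. So $s_x$ has no neighbor in $R$, and likewise $s_y$ has none in $Q$. By symmetry, $s_x$ is complete to $P$, and then $s_y$ is complete to $R$. Now $\E{s_0}{q'}{ps_x}{rs_y}$ forms an $E$ with witness $z$.
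\end{proof}

\begin{lemma}\label{lem:partitionable}
The graph $H$ has a t-minor listed in Theorem~\ref{thm:main}(iii).
\end{lemma}
\begin{proof}
We may assume that $\alpha\ne3$. By Propositions~\ref{prop:pieces} and~\ref{prop:onepiece}, every triangle has exactly two double edges, so there are $n$ double edges. The neighborhood of a vertex has three edges and no triangle, so the vertex is incident with at most two double edges. Hence the double edges form disjoint cycles covering $H$, and the triangles are the triples of consecutive vertices on these cycles. There is only one cycle. Otherwise some mate meets every triangle of one cycle exactly once, whereas the only solution of these equations is constantly $1/3$.

We may thus take $V(H)=\mathbb Z_n$, with triangles $\{i-1,i,i+1\}$. The mate of $\{-1,0,1\}$ is $\{2,5,\dots,n-2\}$, and the other mates are its translates. So $i$ and $i+\delta$ are nonadjacent whenever $3\le\delta\le n-3$ and $\delta\not\equiv2\pmod3$. Every edge outside $C_n^2$ is therefore a \emph{chord} $(i,i+\delta)$ of length $\delta\in\{5,8,\dots,n-5\}$. If there is no chord, then $H$ is claw-free and t-imperfect. By~\cite{BS12}, it has $K_4$, $W_5$, $C_7^2$, or $C_{10}^2$ as a t-minor.

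Suppose that there is a chord. Then $n\ge13$. Every neighborhood in $H$ consists of a $P_4$ and isolated vertices, so $H$ is $E$-free by Proposition~\ref{prop:lift}. If $(0,\delta)$ is a chord with $\delta\le n-8$, then so is $(-3,\delta)$. Otherwise $0$ is the center of an $E$ with short leaf $1$ and with the edges $(\delta,\delta+2)$ and $(-2,-3)$. By symmetry, a chord of length at most $n-8$ can be lengthened by three at either end. Applying this to the complementary arc, a chord of length at least eight can be shortened by three at either end. We thus obtain a chord of length five and its translate by three. Since $3\nmid n$, all chords of length five are present, and then all possible chords are.

If $n=13$, then the nonedges have differences $\pm3,\pm6,\pm9$, so $H\cong\overline{C_{13}^3}$. If $n\ge16$, then $\{0,2,\dots,14\}$ induces $\overline{C_8^2}$.
\end{proof}

\section{Strong t-perfection}\label{sec:tdi}

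We first derive Theorem~\ref{thm:main} from Theorem~\ref{thm:tdi}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A t-perfect graph is h-perfect and $K_4$-free, so its clique constraints are vertex, edge, and triangle constraints. Hence i) implies ii) by Theorem~\ref{thm:tdi}. The converse follows from the theorem of Edmonds and Giles~\cite{EG}. Since t-minors preserve t-perfection, i) implies iii). Finally, if $G$ is t-imperfect, apply Lemmas~\ref{lem:reduction} and~\ref{lem:partitionable} to a minimal t-imperfect induced subgraph. This gives a t-minor listed in iii).
\end{proof}

For $w:V(G)\to\mathbb Z_{\ge0}$, let $\alpha_w$ be the maximum weight of an independent set. A \emph{$w$-cover} is a family of cliques and odd cycles, with repetition allowed, that covers each vertex $v$ at least $w(v)$ times. A clique costs one, and an odd cycle $C$ costs $(|C|-1)/2$. Theorem~\ref{thm:tdi} says that there is always a $w$-cover of cost at most $\alpha_w$.

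Suppose that an $E$-free h-perfect graph $G$ and a weight function $w$ form a counterexample, with $w(V(G))$ minimum. Since h-perfection is hereditary, we may assume that $w$ is positive. Call an independent set of weight $\alpha_w$ \emph{optimal}. If a clique meets every optimal set, then subtracting it from $w$ lowers $\alpha_w$ by one, and a cover for the new weights extends to a $w$-cover of cost $\alpha_w$. This standard reduction, also used in~\cite{BS10,CW}, shows that
\begin{equation}\label{eq:clique}
\text{every clique is missed by some optimal set.}
\end{equation}
In particular, every edge is exposed by an optimal set. An odd hole is \emph{full} if every optimal set fills it. We shall show that some full hole can be subtracted as well. For this we need to know how full holes meet.

\begin{proposition}\label{prop:leave}
Let $C=c_0c_1\cdots$ and $D=d_0d_1\cdots$ be full holes with $c_0=d_0$ and $u:=d_1\notin V(C)$. After reversing $C$ if necessary, every optimal set exposing $c_{-1}c_0$ contains $u$, and
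\[
N(u)\cap V(C)\subseteq\{c_0,c_2,\dots,c_{|C|-3}\}.
\]
\end{proposition}
\begin{proof}
Suppose that there are two optimal sets avoiding $u$ that expose $c_{-1}c_0$ and $c_0c_1$, respectively. They partition $C-c_0$. Both expose $d_0d_1$, so both contain $d_{-1}$ and $d_2$. Hence these two vertices are outside $C$, the only neighbor of $d_{-1}$ on $C$ is $c_0$, and $d_2$ has no neighbor on $C$. By~\eqref{eq:single}, $|C|=5$. The vertex $u$ is adjacent to $c_1$ or $c_2$, as otherwise $\E{c_0}{d_{-1}}{ud_2}{c_1c_2}$ forms an $E$. Likewise it is adjacent to $c_3$ or $c_4$.

An optimal set exposing $d_{-1}d_0$ contains $u$ and $d_{-2}$. If it contains $c_2$ and $c_4$, then $u$ is adjacent to $c_3$, and $\E{u}{d_2}{c_0d_{-1}}{c_3c_2}$ forms an $E$. The pair $c_1,c_3$ is symmetric. So it contains $c_1$ and $c_4$, and neither is adjacent to $d_{-2}$. An optimal set exposing $d_1d_2$ contains $c_0$, $d_{-2}$, and one of $c_2,c_3$, say $c_2$. Then $\E{c_0}{c_4}{d_{-1}d_{-2}}{c_1c_2}$ forms an $E$. This proves the first assertion.

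An optimal set exposing $c_{-1}c_0$ contains $u$ and $c_1,c_3,\dots,c_{|C|-2}$, so $u$ is adjacent to none of these. If $u$ were adjacent to $c_{-1}$, then the triangle $uc_{-1}c_0$ would contradict~\eqref{eq:clique}.
\end{proof}

\begin{proposition}\label{prop:swap}
Suppose that no full hole has length five. In the situation of Proposition~\ref{prop:leave}, the neighbors of $u$ on $C$ are $c_0$ and $c_2$, the vertex $c_1$ is not on $D$, and replacing $c_1$ by $u$ turns $C$ into another full hole.
\end{proposition}
\begin{proof}
Since $\E{c_0}{u}{c_1c_2}{c_{-1}c_{-2}}$ does not form an $E$, the vertex $u$ is adjacent to $c_2$. An optimal set exposing $c_0c_1$ contains $c_2$, and hence exposes $d_0d_1$. It exposes no other edge of $D$, so $c_1\notin V(D)$.

Apply Proposition~\ref{prop:leave} with $C$ and $D$ exchanged. The set just considered shows that $D$ is not reversed, and as before we conclude that $c_1$ is adjacent to $d_2$. An optimal set containing $c_1$ therefore avoids $d_0$ and $d_2$, and so contains $u$. The optimal sets exposing $c_{-1}c_0$ or $c_2c_3$ contain $c_1$ and together cover $C-\{c_0,c_2\}$. Thus $u$ has no further neighbor on $C$. The new cycle is a hole, and every optimal set fills it.
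\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tdi}]
The constraints of odd cycles with chords are redundant, so by h-perfection there is a fractional $w$-cover of cost $\alpha_w$ by cliques and odd holes. By complementary slackness and~\eqref{eq:clique}, it uses only full holes. Choose a full hole $C$, of length five if possible, and write $|C|=2k+1$. Let
\[
t=\min\left\{\frac{\alpha_w-w(S)}{k-|S\cap V(C)|}\ :\ S\text{ is independent and does not fill }C\right\}>0.
\]
If $t\ge1$, then subtracting $V(C)$ from $w$ lowers $\alpha_w$ by $k$. A cover for the new weights, together with $C$, is then a $w$-cover of cost $\alpha_w$. Hence $t<1$.

Let $S$ attain the minimum. Subtracting $t$ from the weight of every vertex of $C$ leaves positive weights, for which $S$ and all optimal sets have maximum weight. Complementary slackness for these weights, together with~\eqref{eq:clique}, shows that every vertex lies on a full hole that is filled by $S$. In particular,
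\begin{equation}\label{eq:dominate}
\text{every vertex outside $S$ is joined to $S$ by an edge of a full hole.}
\end{equation}

\emph{Case 1: $|C|=5$.} Since $0<t<1$ and the weights are integers, $S$ is disjoint from $C$. Let $S'$ consist of the vertices of $S$ whose neighbors on $C$ are pairwise nonadjacent. By~\eqref{eq:dominate} and Proposition~\ref{prop:leave}, each $c_i$ has a neighbor in $S'$; choose one arbitrarily and call it $u_i$. Call the index $i$ \emph{forward} if $u_i$ is adjacent to $c_{i+2}$, and \emph{backward} if $u_i$ is adjacent to $c_{i-2}$. No index is both. Since $\E{c_i}{u_i}{c_{i+1}u_{i+1}}{c_{i-1}u_{i-1}}$ does not form an $E$,
\begin{equation}\label{eq:direction}
\text{for every $i$, the index $i+1$ is backward or $i-1$ is forward.}
\end{equation}

Suppose that $i$ is neither forward nor backward. Then $i-1$ is backward, as otherwise $\E{c_{i-1}}{u_{i-1}}{c_iu_i}{c_{i-2}c_{i-3}}$ forms an $E$. Symmetrically, $i+1$ is forward, contradicting~\eqref{eq:direction}. So every index has a direction. By~\eqref{eq:direction}, if $i-1$ is backward then so is $i+1$, and hence all five directions agree. This holds for every choice of the $u_i$. But if they are all forward, say, then choosing $u_0$ as the neighbor of $c_2$ makes just one index backward, a contradiction.

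\emph{Case 2: no full hole has length five.} There are two intersecting full holes such that $S$ fills the second but not the first. Among all such pairs, choose $C$ and $D$ with as many common vertices as possible. Some edge of $D$ leaves $C$, and we use the notation of Propositions~\ref{prop:leave} and~\ref{prop:swap} for it. Replacing $c_1$ by $u$ gives a full hole having more vertices in common with $D$, so $S$ fills this hole. Hence $u\in S$, and $c_0,c_1,c_2\notin S$.

By~\eqref{eq:dominate}, an edge of a full hole joins $c_1$ to a vertex $u'\in S$, which is outside $C$. By Proposition~\ref{prop:swap}, the neighbors of $u'$ on $C$ are $c_1,c_3$ or $c_1,c_{-1}$. By symmetry, assume the former. Since $|C|\ge7$, the vertices $\E{c_0}{u}{c_1u'}{c_{-1}c_{-2}}$ form an $E$. This contradiction completes the proof.
\end{proof}

\end{document}
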